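# Nodal Sets of Eigenfunctions of Double Layer Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the double layer potential on a connected real analytic boundary in $\mathbf R^n$. In every dimension $n\ge2$, the nodal set of the $j$-th eigenfunction has measure at most $Cj^{1/(n-1)}$. For $n\ge3$ and positively curved boundaries we prove the matching lower bound. On certain convex curves, and on certain nonconvex surfaces, the nodal measure grows arbitrarily slowly along a subsequence. We also show that the eigenvalues of a non-circular analytic curve cannot decay faster than exponentially.

## 1 Introduction and Results

Let $\Omega\subset\mathbf R^n$ be a bounded region whose boundary $M$ is connected and real analytic. We consider
$$
K\psi(x)=\frac{2}{|S^{n-1}|}\int_M\frac{(x-y)\cdot\nu_y}{|x-y|^n}\,\psi(y)\,ds_y ,
$$
where $\nu$ is the outer unit normal. This operator is compact on $L^2(M)$, its spectrum is real, and $K1=-1$ (see [KPS]). We list the other nonzero eigenvalues with multiplicity, so that $1>|\lambda_1|\ge|\lambda_2|\ge\cdots$. By $e_j$ or $e_\lambda$ we mean any real eigenfunction for $\lambda_j$ or $\lambda$, and $N(e)=\{x\in M: e(x)=0\}$.

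The main theorem of Miyanishi and Suzuki [MS, Theorem 3.10] states that for $n=2$
$$
\sharp N(e_j)\le C\,\big|\log|\lambda_j|\big| .\tag{1.1}
$$
Their decay estimates have since been improved in [AKM], [JL] and [FKM], and their isoperimetric conjectures are treated in [CS] and [AKMP]. We know of no improvement of (1.1), and of no estimate for the size of $N(e_j)$ when $n\ge3$. Three questions arise.

(Q1) Does the index $j$ control the nodal set?

(Q2) How large is the nodal set when $n\ge3$?

(Q3) Is there always a matching lower bound?

In §2 we answer (Q1) for curves.

**Theorem 2.1.** *Let $n=2$ and let $M$ not be a circle. Then $e^{-Cj}\le|\lambda_j|\le Ce^{-cj}$ and $\sharp N(e_j)\le Cj$ for all $j\ge1$.*

The upper bound for $|\lambda_j|$ is from [AKM]. The lower bound answers the question, raised in [MR], whether the decay can be superexponential.

Our main result answers (Q2).

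**Theorem 4.4.** *Let $n\ge3$. Then*
$$
\mathcal H^{n-2}(N(e_j))\le C|\lambda_j|^{-1}\le C'j^{1/(n-1)} .
$$
*If the sum of any $n-2$ principal curvatures is positive at every point of $M$, then also*
$$
\mathcal H^{n-2}(N(e_j))\ge c|\lambda_j|^{-1}\ge c'j^{1/(n-1)} .
$$

For $n=3$ the hypothesis means positive Gaussian curvature. The constants depend only on $\Omega$.

The answer to (Q3) is negative. Fix any continuous function $\gamma:[1,\infty)\to(0,\infty)$ that tends to infinity. We say that $M$ has *small nodal sets* if
$$
\mathcal H^{n-2}(N(e_\lambda))\le\gamma(1/|\lambda|)
$$
for a sequence of eigenfunctions with $0\neq\lambda\to0$.

**Theorem 2.3.** *There are analytic curves of positive curvature with small nodal sets.*

**Theorem 4.6.** *For a residual set of $t\in(1,2)$, the surface $M_t=\{\omega/(t-\omega_3^2):\omega\in S^2\}$ has small nodal sets.*

For $t>2$ the surface $M_t$ has positive curvature and obeys both bounds of Theorem 4.4. Remark 2.4 shows that analyticity cannot be replaced by smoothness in the planar bounds.

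We close by comparing with other operators. For the Laplacian on an analytic manifold, the two-sided bound is due to Donnelly and Fefferman [DF]. Our upper bound follows their method, and that of Lin [Li], once the growth of the holomorphic extension is known. Their lower bound uses a zero in every ball of wavelength size, which we do not have for the nonlocal operator $K$. We use instead a theorem of Sturm–Hurwitz type, proved in §3. The higher dimensional results of this type in [St] lose powers of $\|f\|_{L^1}/\|f\|_{L^\infty}$. For analytic functions of controlled growth we avoid that loss. The argument also applies to Steklov eigenfunctions (Remark 4.5).

## 2 Eigenvalues and zeros in two dimensions

### 2.1 The Grunsky matrix and a bound by the index

After scaling, let $\Psi(w)=w+a_0+a_1w^{-1}+\cdots$ map $|w|>1$ conformally onto the exterior of $M$. It is univalent on $|w|\ge r$ for some $r<1$. The Grunsky coefficients $b_{kl}$ and the Faber polynomials $F_k$ satisfy
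$$
\log\frac{\Psi(w)-\Psi(z)}{w-z}=-\sum_{k,l\ge1}b_{kl}w^{-k}z^{-l},\qquad
F_k(\Psi(w))=w^k+k\sum_{l\ge1}b_{kl}w^{-l},\tag{2.1}
$$
and $|b_{kl}|\le Cr^{k+l}$. Here $F_k$ is the only polynomial with $F_k(\Psi(w))=w^k+O(1/w)$.

We recall the classical link with $K$ (see [Sc], [JL]). Put $G=(\sqrt{kl}\,b_{kl})$ and $Tx=G\bar x$. The operator $T$ is compact and self-adjoint on $\ell^2$, regarded as a real Hilbert space. In the parameter $w=e^{i\theta}$,
$$
K\psi(\tau)=-\frac1\pi\int_0^{2\pi}\psi(\theta)\,\partial_\theta\arg\big(\Psi(e^{i\theta})-\Psi(e^{i\tau})\big)\,d\theta .
$$
Inserting (2.1) gives
$$
K\psi_x=-\psi_{Tx},\qquad \psi_x(\theta)=\operatorname{Re}\sum_{k\ge1}x_kk^{-1/2}e^{-ik\theta}.
$$
Since $T(ix)=-iTx$ and $T^2=GG^*$, the $\lambda_j$ are the nonzero numbers $\pm s_k(G)$, where $s_k$ denotes singular values.

**Proof of Theorem 2.1.** Truncating $G$ gives $s_j(G)\le Ce^{-cj}$. By (1.1), it remains to prove $s_j(G)\ge e^{-Cj}$.

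Differentiate (2.1) in $w$ and $z$, and note that the functions $\sqrt{k/\pi}\,w^{-k-1}$ are orthonormal in $L^2(|w|>1)$. It follows that the operator on this space with kernel
$$
L(w,z)=\frac1\pi\left(\frac{\Psi'(w)\Psi'(z)}{(\Psi(w)-\Psi(z))^2}-\frac1{(w-z)^2}\right)
$$
has singular values $s_j(G)$.

For disjoint closed regions $A,B$, let $T(A,B):L^2(A)\to L^2(B)$ have kernel $\pi^{-1}(w-z)^{-2}$. Its singular values are Möbius invariant and increase with $A$ and $B$. For $A=\{|w|\le\rho\}$ and $B=\{|z|\ge1\}$, expanding the kernel gives $s_j=\rho^j$. Hence $s_j=\rho^j$ for any two disjoint discs, with a suitable $\rho$. If their radii $r_1,r_2$ are small and their centres are at distance $\ell$, then $\rho\sim r_1r_2/\ell^2$.

The holomorphic function
$$
q(w,z)=\frac{\Psi'(w)\Psi'(z)(w-z)^2}{(\Psi(w)-\Psi(z))^2}
$$
equals $1$ on the diagonal. If $|q|\equiv1$, then $q\equiv1$, so $G=0$ and $M$ is a circle. Therefore $|q(w_0,z_0)|\ne1$ for some $w_0\ne z_0$.

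Let $A,B$ be discs of radius $\epsilon$ about $w_0,z_0$. The compression of $L$ to a map $L^2(A)\to L^2(B)$ is the difference of two operators. One has the singular values of $T(\Psi A,\Psi B)$, and the other is $T(A,B)$. The set $\Psi A$ lies between concentric discs of radii $(1\pm o(1))|\Psi'(w_0)|\epsilon$, and similarly for $\Psi B$.

Thus for small $\epsilon$ there are $0<\rho_2<\rho_1<1$ such that one of the two operators has $s_j\ge\rho_1^j$ for all $j$, and the other has $s_j\le\rho_2^j$. Choose an integer $m$ with $\rho_2^m\le\frac12\rho_1^{m+1}$. Ky Fan's inequality gives
$$
s_j(G)\ge\rho_1^{(m+1)j}-\rho_2^{mj}\ge\tfrac12\rho_1^{(m+1)j}.\qquad\square
$$

**Example 2.2 (The ellipse).** For $\Psi=w+t/w$ with $0<t<1$, we have $G=\operatorname{diag}(t^k)$. The eigenfunctions $\cos k\theta$ and $\sin k\theta$ have $2k$ zeros, so the order $j$ cannot be lowered.

### 2.2 Eigenfunctions with few zeros

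The idea is to perturb lemniscates, on which $K$ has an infinite dimensional kernel [EKS].

**Proof of Theorem 2.3.** Let $\mathcal X$ be the set of maps $\Psi=w+\sum_{k\ge0}a_kw^{-k}$ with $\sum(k+1)^22^k|a_k|<1/10$. It is an open ball in an affine Banach space. For $|w|,|z|\ge1/2$, the quotient in (2.1) is within $1/5$ of $1$. Also $\operatorname{Re}(1+w\Psi''/\Psi')>0$ on $|w|=1$. So each $\Psi\in\mathcal X$ gives an analytic curve of positive curvature. The operator $x\mapsto\psi_{Tx}$ from $\ell^2$ to $C^1$ depends continuously on $\Psi$.

Let $\mathcal U_k$ consist of those $\Psi$ for which $T$ has a simple eigenvalue $\mu\in(0,1/k)$ whose eigenfunction has only simple zeros, fewer than $\gamma(1/\mu)$ in number. This set is open. By Baire's theorem it suffices to show that it is dense.

*Step 1: approximation.* We may start from a Laurent polynomial $\Psi\in\mathcal X$. It is univalent on $|w|\ge r$ for some $r<1/2$. Fix $r<r'<r''<1/2$. Let $P=F_p+c$, where $|c|<r^p$ is chosen so that $P$ has simple zeros. By (2.1), as $p\to\infty$,
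$$
\eta_0(w):=P(\Psi(w))^{1/p}=w+o(1)\quad\text{uniformly on }|w|\ge r'.
$$
Fix a large $p$. For small $t$, let $\eta_t$ be the solution of $\eta_t^p+t\eta_t^{-p}=P\circ\Psi$ close to $\eta_0$. Then $\Psi_t=\Psi\circ\eta_t^{-1}$ is defined on $|w|\ge r''$ and is holomorphic in $t$. It is as close to $\Psi$ in $\mathcal X$ as we wish, and
$$
P(\Psi_t(w))=w^p+tw^{-p}.
$$

Since $w^{kp}+t^kw^{-kp}$ is a polynomial in $w^p+tw^{-p}$, the matrix of $\Psi_t$ satisfies $G_{kp,l}=t^k\delta_{kp,l}$. So the space $V$ of sequences supported on multiples of $p$ reduces the corresponding operator $T_t$. For $t>0$, the eigenvalues on $V$ are $\pm t^k$, each simple. The eigenvalue $t$ belongs to $\cos p\theta$, which has $2p$ simple zeros.

It remains to find arbitrarily small $t>0$ that are not eigenvalues of $T_t$ on $V^\perp$.

*Step 2: $T_0$ is injective on $V^\perp$.* Suppose $Gy=0$ for the matrix of $\Psi_0$. Using its Faber polynomials, put
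$$
f=\sum y_kk^{-1/2}F_k,\qquad g(w)=\sum y_kk^{-1/2}w^k .
$$
By (2.1) and the maximum principle, $f$ is holomorphic inside the curve, and $f(\Psi_0(w))=g(w)$ for $1/2<|w|<1$. The inside of the curve is $\{|P|<1\}$, and near the curve $f=g(P^{1/p})$. Continuing this identity around a simple zero of $P$ gives $g(e^{2\pi i/p}w)=g(w)$. Hence $y\in V$.

*Step 3: choice of $t$.* The operator $T_0$ has $O(\log(1/\tau))$ eigenvalues above $\tau$ as $\tau\to0$. So for $a>1$ close to $1$, infinitely many intervals $(a^{-i-1},a^{-i})$ contain none. Let $t\to0$ through their midpoints.

On $V^\perp$, the operators $t(T_0-t)^{-1}$ are then uniformly bounded, and by Step 2 they tend to $0$ strongly. Write $T_t=T_0+tB+O(t^2)$, where $B$ is compact. Then $(T_0-t)^{-1}(T_t-T_0)\to0$ in norm on $V^\perp$. Hence $T_t-t$ is invertible there for small $t$ in our sequence. $\square$

**Remark 2.4.** On a $C^\infty$ curve, an eigenfunction with $\lambda\ne0$ can vanish on an arc. Let $D\ni0$ be a smooth Jordan domain whose boundary contains a segment of the imaginary axis. Let $A(w)=w+t\bar w$ with $0<t<1$.

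Smooth conformal welding [Ki] gives a smooth curve and two conformal maps, $F^+$ from its interior onto $A(D)$ and $F^-$ from its exterior onto $\{\bar w:w\in D\}$. They satisfy $F^-(\infty)=0$, and $F^+=\overline{F^-}+tF^-$ on the curve.

There $u=\operatorname{Re}F^-$ equals $\frac12(F^++(1-t)F^-)$. On real functions $K=-\operatorname{Re}\mathcal C$, where $\mathcal C$ is the Cauchy singular integral, and $\mathcal CF^\pm=\pm F^\pm$. Thus $Ku=-tu$, and $u$ vanishes on an arc.

## 3 Nodal sets of analytic functions

Put $d=n-1$. Let $M_r\subset\mathbb C^n$ be the union of the balls of radius $r$ centred on $M$. For small $r$, the nearest point map $\operatorname{pr}$ onto $M$ extends holomorphically to $M_r$.

Let $f$ be a real function on $M$ with $\max|f|=1$, and let $\Lambda\ge1$. We consider a growth condition and an orthogonality condition.

**(G)** $f\circ\operatorname{pr}$ extends holomorphically to $M_r$, with modulus at most $e^{A\Lambda}$.

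**(O)** $\left|\int_Mf\chi\,ds\right|\le e^{-b\Lambda}\sup_{|z|\le R}|\chi(z)|$ for every entire function $\chi$ on $\mathbb C^n$.

Constants in this section may depend on $M,r,A,b,R$, but not on $f$ or $\Lambda$.

We shall use the two constants theorem for a half disc. Let $H$ be holomorphic in a complex ball of radius $\rho$ with real centre $x$. Suppose that $|H|\le\mu_1$ there and $|H|\le\mu_0\le\mu_1$ at the real points. Then for real $y$ with $|y|<\rho$,
$$
|H(x+iy)|\le\mu_0^{1-\theta}\mu_1^{\theta},\qquad\theta=\frac4\pi\arctan\frac{|y|}\rho .\tag{3.1}
$$

### 3.1 The upper bound

The following is the standard argument of [DF] and [Li].

**Proposition 3.1.** *Condition (G) implies $\mathcal H^{d-1}(N(f))\le C\Lambda$.*

**Proof.** Let $F$ be the extension in (G), and fix $\delta\ll r$. Suppose $|F|\le\epsilon\le1$ on a real ball of radius $\delta$ centred within $r/10$ of $M$. By (3.1) and the three circles theorem, $|F|\le\epsilon^{c}e^{A\Lambda}$ on the doubled ball. Since $M$ is connected, a chain of balls of bounded length reaches a point where $|F|=1$. Hence $\epsilon\ge e^{-C\Lambda}$.

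Given $x\in M$, we can therefore choose real points $y_1,\dots,y_n$ with $|F(y_i)|\ge e^{-C\Lambda}$, where $y_i-x$ is within $\delta$ of $r/20$ times the $i$-th unit vector. By Jensen's formula, each line through $y_i$ contains at most $C\Lambda$ zeros of $F$ in $B(x,\delta)$.

At each regular point of the zero set, the direction to some $y_i$ is uniformly transversal. The area formula for the radial projections gives $\mathcal H^{d}(\{F=0\}\cap B(x,\delta))\le C\Lambda$. This zero set consists of normal segments over $N(f)$, so a finite covering of $M$ completes the proof. $\square$

### 3.2 The lower bound

**Theorem 3.2.** *Conditions (G) and (O) imply $\mathcal H^{d-1}(N(f))\ge c\Lambda$ for all sufficiently large $\Lambda$.*

The proof uses the Christoffel–Darboux kernel of a weight built from $|f|$. The rank estimate in Step 2 is of a kind familiar from orthogonal polynomials; see [Si].

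**Proof.** Move a point with $|f|=1$ to the origin, rotate, and dilate by a fixed factor. Let $B$ be the unit ball of $\mathbf R^d$. We may assume the following.

- $M$ contains a graph $X(x)=(x,u(x))$, $|x|<4$, with $u(0)=0$.
- $u$ and $f\circ X$ are holomorphic for $z\in\mathbb C^d$, $|z|<4$, with $|\nabla u|\le1/2$ and $|f\circ X|\le e^{A\Lambda}$.
- All points of $M\setminus X(B)$ have norm at least $1$.
- (O) holds with new constants $b$ and $R\ge4$, and $M$ lies in the ball of radius $R$.

Put $\beta=\min(1,b/(2R^2))$, $\delta=\min(b,\beta)/10$, and
$$
W=(f\circ X)\,(1+\nabla u\cdot\nabla u)^{1/2}\,e^{-\beta\Lambda X\cdot X}.
$$
Then $|W(0)|\ge1$ and $|W(z)|\le e^{C\Lambda}$. For real $x$ we have $|W(x)|\le2e^{-\beta\Lambda|x|^2}$. Let $m=\lfloor\epsilon\Lambda\rfloor$, where $\epsilon\in(0,1)$ is fixed below.

*Step 1.* We claim that every real polynomial $g$ on $\mathbf R^d$ of degree at most $m$ satisfies
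$$
\sup_B|W|g^2\le C\Lambda^d\int_B|W|g^2,\qquad\Big|\int_BWg^2\Big|\le\frac12\int_B|W|g^2 .\tag{3.2}
$$
Normalize $\max_{\bar B}|g|=|g(x_1)|=1$. Bernstein's inequality gives $|g(z)|\le e^{Cm}$ for $|z|\le R$. So $|g^2|\le e^{\delta\Lambda}$ there if $\epsilon$ is small. Put $H=Wg^2$, and let $\mu$ be the supremum of $|H|$ over real $|x|<4$.

Let $\rho\le1/4$. The mean of $\log|W|$ over the complex ball $|z|<\rho$ is nonnegative. The function $\log|g|-Cm$ is subharmonic and nonpositive on the complex ball $|z-x_1|<2$, which contains $|z|<\rho$. By the mean value inequality at $x_1$, the mean of $\log|g|$ over $|z|<\rho$ is at least $-C\rho^{-2d}m$.

Thus $\log|H(z)|\ge-C\rho^{-2d}\epsilon\Lambda$ at some point with $|z|<\rho$. By (3.1), either $\mu\ge1$ or
$$
\tfrac12\log\mu\ge-C(\rho+\rho^{-2d}\epsilon)\Lambda .
$$
Choosing first $\rho$ and then $\epsilon$ small, we obtain $\mu\ge e^{-\delta\Lambda}$.

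For real $|x|\ge1/2$ we have $|H(x)|\le2e^{(\delta-\beta/4)\Lambda}$. So for large $\Lambda$, the value $\mu$ is attained in $|x|<1/2$. Moreover $|H|\le\mu e^{C\Lambda}$ on the complex ball $|z|<4$. By (3.1),
$$
|H(x+iy)|\le\mu e^{C\Lambda|y|}\qquad(|x|\le2,\ |y|<1).
$$
Cauchy's estimate now gives $|\nabla H|\le C\Lambda\mu$ on $B$. Hence $\int_B|H|\ge c\Lambda^{-d}\mu$, which proves the first inequality in (3.2).

Next apply (O) to $\chi(Z)=g(Z_1,\dots,Z_d)^2e^{-\beta\Lambda Z\cdot Z}$, and estimate the integral over $M\setminus X(B)$ directly. This gives
$$
\Big|\int_BH\Big|\le e^{(\delta-b/2)\Lambda}+Ce^{(\delta-\beta)\Lambda}\le Ce^{-4\delta\Lambda}.
$$
Since $\int_B|H|\ge c\Lambda^{-d}e^{-\delta\Lambda}$, the second inequality follows for large $\Lambda$.

*Step 2.* Let $V_k\subset L^2(B)$ consist of $|W|^{1/2}$ times the polynomials of degree at most $k$. Its dimension is $d_k=\binom{k+d}{d}$. Let $\Pi$ be the orthogonal projection onto $V_m$, with real symmetric kernel $\Pi(x,y)$, and let $\sigma=\operatorname{sign}W$. By (3.2),
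$$
\Pi(x,y)^2\le\Pi(x,x)\Pi(y,y)\le C\Lambda^{2d},\qquad\|\Pi\sigma\Pi\|\le\tfrac12 .\tag{3.3}
$$
For any function $a$ of modulus one,
$$
I(a):=\iint|a(x)-a(y)|^2\,\Pi(x,y)^2\,dx\,dy=2d_m-2\|\Pi a\Pi\|_{HS}^2=2\|(1-\Pi)a\Pi\|_{HS}^2 .
$$
In particular $I(\sigma)\ge\frac32d_m$, that is,
$$
\iint_{\sigma(x)\ne\sigma(y)}\Pi(x,y)^2\,dx\,dy\ge\tfrac38d_m .\tag{3.4}
$$

Now let $k=\lfloor\eta m\rfloor$ with $0<\eta<1$, and take $a=e^{i\xi\cdot x}$ with $|\xi|\le k/6$. The Taylor polynomial $p$ of $a$ of degree $k$ satisfies $|a-p|\le2^{-k}$ on $B$. The operator $(1-\Pi)p\Pi$ has norm at most $2$, and its range lies in $V_{m+k}\ominus V_m$. Therefore
$$
I(a)\le16(d_{m+k}-d_m)+4^{1-k}d_m\le C_d(\eta+4^{-k})d_m .
$$
If $|x-y|\ge1/k$, the mean of $|e^{i\xi\cdot x}-e^{i\xi\cdot y}|^2$ over $|\xi|\le k/6$ is at least $c_d>0$. Averaging in $\xi$, and fixing $\eta$ small in terms of $d$, we get for large $\Lambda$
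$$
\iint_{|x-y|\ge1/k}\Pi(x,y)^2\,dx\,dy\le\tfrac18d_m .\tag{3.5}
$$

*Step 3.* Let
$$
E=\{(x,y)\in B\times B:|x-y|<1/k,\ \sigma(x)\ne\sigma(y)\}.
$$
By (3.3)–(3.5), $|E|\ge c\,d_m\Lambda^{-2d}\ge c\Lambda^{-d}$.

If $(x,x+z)\in E$, the segment from $x$ to $x+z$ meets $Z=\{W=0\}\cap B$. For fixed $z$, the set of such $x$ has measure at most $C|z|\,\mathcal H^{d-1}(Z)$. Integrating over $|z|<1/k$ gives $|E|\le Ck^{-d-1}\mathcal H^{d-1}(Z)$. Since $k\ge c\Lambda$, we conclude that $\mathcal H^{d-1}(Z)\ge c\Lambda$. $\square$

## 4 Double layer potentials in $\mathbf R^n$, $n\ge3$

Let $S$ be the single layer potential, with kernel $\frac{2}{(n-2)|S^{n-1}|}|x-y|^{2-n}$. We use the following known facts ([KPS], [Mi], [MR], [AKMP, Chapter 8]). The operator $S$ is positive and invertible from $H^s$ to $H^{s+1}$, and $KS=SK^*$. Both $S$ and $K$ are classical pseudodifferential operators of order $-1$, with principal symbols
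$$
\frac1{|\xi|}\qquad\text{and}\qquad-\frac{\operatorname{tr}(\mathrm{II}|_{\ker\xi})}{2|\xi|}.\tag{4.1}
$$
Here $\mathrm{II}$ is the second fundamental form, positive on spheres. So the curvature hypothesis of Theorem 4.4 makes $K$ elliptic.

### 4.1 Holomorphic extension of eigenfunctions

For small $v\in\mathbf R^n$, the map $\phi_v(x)=\operatorname{pr}(x+v)$ is a diffeomorphism of $M$. Put $U_vf=f\circ\phi_v$. For smooth $f$,
$$
\partial_{v_i}U_vf=X_i(v)U_vf,\qquad X_i(v)=(d\phi_v)^{-1}\partial_{v_i}\phi_v .\tag{4.2}
$$
The vector fields $X_i(v)$ extend holomorphically in $v$. They span the complexified tangent spaces for small complex $v$, because they do so at $v=0$.

Suppose $v\mapsto U_vf\in H^s$ extends holomorphically to $|v|<r$, where $s>d/2$. Evaluation at points of $M$ then extends $f\circ\operatorname{pr}$ to $M_r$. The local extensions agree on overlaps because they agree at real points.

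Call an operator $A$ *analytic of order $k$* if, for each integer $s$, the family $A_v=U_vAU_v^{-1}$ extends holomorphically near $v=0$ with values in $\mathcal L(H^{s+k},H^s)$. This property passes to sums, products and inverses. It holds for analytic vector fields, and for finite rank operators built from analytic functions.

**Lemma 4.1.** *(a) $K$, $K^*$ and $S$ are analytic of order $-1$.*

*(b) Let $A$ be an elliptic pseudodifferential operator of order $-1$ with real principal symbol. If $A$ is analytic of order $-1$, then $\ker A$ consists of analytic functions.*

**Proof.** (a) Up to a constant, the kernel of $K_v$ is
$$
k_v(x,y)=\frac{(\phi_v(x)-\phi_v(y))\cdot\nu(\phi_v(y))\,J_v(y)}{Q_v(x,y)^{n/2}},\qquad Q_v=\sum_i(\phi_v(x)-\phi_v(y))_i^2,
$$
where $J_v$ is the Jacobian of $\phi_v$. For small complex $v$ we have $\operatorname{Re}Q_v\ge\frac12|x-y|^2$, so $k_v$ is holomorphic in $v$ off the diagonal. The numerator vanishes to second order on the diagonal for real $v$, and hence for complex $v$. In local coordinates, uniformly in $v$,
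$$
|\partial_x^\alpha\partial_z^\beta k_v(x,x-z)|\le C_{\alpha\beta}|z|^{1-d-|\beta|}.
$$
A dyadic decomposition in $z$ shows that the symbols of $K_v$ are bounded in $S^{-1}_{1,0}$. So $K_v:H^{s-1}\to H^s$ is bounded and weakly holomorphic, hence holomorphic. The same proof applies to $K^*$ and $S$.

(b) The operator $A$ has index zero, and polynomials are dense in every $H^s(M)$. So $A+Y$ is invertible for some finite rank operator $Y$ built from polynomials. If $Af=0$, then $U_vf=(A_v+Y_v)^{-1}U_vYf$, which extends holomorphically. $\square$

**Proposition 4.2.** *If $\lambda\ne0$ and $\max|e_\lambda|=1$, then $e_\lambda$ satisfies (G) with $\Lambda=1/|\lambda|$, where $r$ and $A$ do not depend on $\lambda$.*

**Proof.** Fix an integer $s>d/2$. Since $K$ gains one derivative, $e_\lambda$ is smooth and $\|e_\lambda\|_{H^s}\le C\Lambda^s$. For real $v$, the function $u(v)=U_ve_\lambda$ satisfies $K_vu=\lambda u$. By (4.2),
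$$
\partial_{v_i}u=\lambda^{-1}B_i(v)u,\qquad B_i(v)=X_i(v)K_v .
$$
By Lemma 4.1, the $B_i(v)$ are holomorphic and uniformly bounded on $H^s$ for $|v|<r$.

For complex $v$, solve the linear equation
$$
w'(\tau)=\lambda^{-1}\sum_iv_iB_i(\tau v)\,w(\tau),\qquad w(0)=e_\lambda .
$$
Then $w(1)$ is holomorphic in $v$, and it equals $u(v)$ for real $v$. Gronwall's inequality gives $\|w(1)\|_{H^s}\le C\Lambda^se^{C\Lambda}$. Sobolev embedding gives (G). $\square$

### 4.2 The two-sided estimate

**Proposition 4.3.** *Suppose that $K$ is elliptic and $\max|e_\lambda|=1$. For small $|\lambda|>0$, the function $e_\lambda$ satisfies (O) with $\Lambda=1/|\lambda|$, where $b$ and $R$ do not depend on $\lambda$.*

**Proof.** Let $\Pi_0$ be the orthogonal projection onto $\ker K^*$. By Lemma 4.1(b), it is analytic.

If $g=K^*f$ and $K^*g=0$, then $\langle Sg,g\rangle=\langle Sf,K^*g\rangle=0$, so $g=0$. Consequently $K^*+\Pi_0$ is injective. Having index zero, it has an inverse $P$, which is analytic of order $1$. Since $e_\lambda\in\operatorname{Ran}K$ is orthogonal to $\ker K^*$,
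$$
\langle e_\lambda,\chi\rangle=\langle e_\lambda,(K^*+\Pi_0)P\chi\rangle=\lambda\langle e_\lambda,P\chi\rangle .\tag{4.3}
$$

We iterate (4.3) in a scale of analytic norms, as in the abstract Cauchy–Kovalevskaya theorem. Write $\|f\|_{(\rho)}=\sup_{|v|<\rho}\|U_vf\|_{L^2}$ when the holomorphic extension exists. Identity (4.2) persists for complex $v$, and the $X_i(v)$ span. Cauchy's estimate therefore gives, for $\rho'<\rho\le r$ with $r$ small,
$$
\sup_{|v|<\rho'}\|U_vf\|_{H^1}\le\frac{C}{\rho-\rho'}\|f\|_{(\rho)} .
$$
As $U_vPf=P_vU_vf$, it follows that $\|Pf\|_{(\rho')}\le C(\rho-\rho')^{-1}\|f\|_{(\rho)}$.

Apply this $k$ times, with steps $r/(2k)$. If $\chi$ is entire and $R$ bounds $|\operatorname{pr}|$ on $M_r$, we obtain
$$
|\langle e_\lambda,\chi\rangle|=|\lambda|^k|\langle e_\lambda,P^k\chi\rangle|\le C(C_1k|\lambda|)^k\sup_{|z|\le R}|\chi| .
$$
Take $k=\lfloor1/(3C_1|\lambda|)\rfloor$. $\square$

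**Proof of Theorem 4.4.** Propositions 4.2 and 3.1 give the upper bound $C/|\lambda|$. Under the curvature hypothesis, Propositions 4.2 and 4.3 and Theorem 3.2 give the lower bound $c/|\lambda|$ for all but finitely many eigenvalues.

The remaining eigenfunctions are orthogonal to the equilibrium density, which is a positive eigenfunction of $K^*$ for $-1$. So they change sign. On the unit sphere of each of these finite dimensional eigenspaces, the volumes of $\{e>0\}$ and $\{e<0\}$ are bounded below by compactness. The isoperimetric inequality on $M$ gives the lower bound for them too.

Finally, $S^{-1/2}KS^{1/2}$ is a self-adjoint classical operator of order $-1$ with the same principal symbol as $K$. That symbol is nonzero at a point of $M$ farthest from the origin. For such operators the Birman–Solomyak theorem [BS] gives $|\lambda_j|\sim cj^{-1/d}$ with $c>0$; see [Mi] for $n=3$. $\square$

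**Remark 4.5.** By Green's formula, the Dirichlet-to-Neumann operator is $\mathcal D=S^{-1}(I+K)$. Hence $(I+\mathcal D)^{-1}=(I+K+S)^{-1}S$ is self-adjoint, injective, elliptic and analytic of order $-1$. Propositions 4.2 and 4.3 apply to it with $\Pi_0=0$. So on every $M$ considered in this section, the boundary nodal set of a Steklov eigenfunction with large eigenvalue $\sigma$ has measure between $c\sigma$ and $C\sigma$. The upper bound is Zelditch's [Ze]. The lower bound is the one predicted in [GP]; a smaller power is proved for smooth boundaries in [WZ].

### 4.3 A nonconvex family in $\mathbf R^3$

In our sign convention, nonconvex surfaces have infinitely many positive eigenvalues [MR]. We show that on $M_t$ such eigenvalues reach zero at a dense set of parameters.

**Proof of Theorem 4.6.** Let $t$ range over a compact interval $I\subset(1,2)$. Identify $M_t$ with $S^2$, with polar angle $\vartheta$, azimuth $\theta$ and area density $J_t$. The operators
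$$
Q_t=J_tK_tS_t,\qquad R_t=J_tS_t>0
$$
are symmetric on $L^2(S^2)$. Their symbols depend continuously on $t$, by the proof of Lemma 4.1(a). The function $S_t\psi$ is an eigenfunction of $K_t$ for $\lambda$ exactly when $Q_t\psi=\lambda R_t\psi$.

The second fundamental form of a radial graph $\omega/h(\omega)$ is a positive multiple of $\nabla^2h+h\,g_{S^2}$. By (4.1), the principal symbol of $Q_t$ is $-c_tb_t$. Here $c_t>0$ is homogeneous of degree $-2$, and
$$
b_t(\omega,\xi)=t+\omega_3^2-2\tau_3^2,
$$
where $\tau\in T_\omega S^2$ is a unit vector with $\xi(\tau)=0$. The range of $b_t$ is $[t-2,t+1]$, and $b_t>0$ wherever $\xi(\partial_\theta)=0$.

By symmetry, all these operators preserve the spaces $H_m=\{f(\vartheta)\cos m\theta\}$. These spaces and their rotated copies span $L^2(S^2)$.

*Step 1: for each $m$ there is $L_m$ such that, for all $t\in I$, every real eigenfunction in $H_m$ with $\lambda>0$ has nodal length at most $L_m$.*

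Put $D=(1-\Delta_{S^2})^{1/2}$. For large $C$, the operator $-Q_t-CD^{-4}\partial_\theta^2$ has positive principal symbol. On $H_m$ we have $\partial_\theta^2=-m^2$, so the added term is of lower order there. Gårding's inequality gives, for smooth $\psi\in H_m$,
$$
-\operatorname{Re}\langle D^{s+1}Q_t\psi,D^{s+1}\psi\rangle\ge c\|\psi\|_{H^s}^2-C_{m,s}\|\psi\|_{H^{s-1}}^2 .\tag{4.4}
$$
It also gives $\operatorname{Re}\langle D^{s+1}R_t\psi,D^{s+1}\psi\rangle\ge-C_s\|\psi\|_{H^{s-1}}^2$. Thus solutions with $0<\lambda\le1$ satisfy $\|\psi\|_{H^s}\le C_{m,s}\|\psi\|_{H^{s-1}}$ for all $s$. The normalized eigenfunctions therefore form a relatively compact set in $C^\infty$.

Every limit $e$ is nonzero and satisfies $K_te=\lambda e$ with $\lambda\ge0$. If $\lambda>0$, it is analytic by Proposition 4.2. If $\lambda=0$, it lies in the kernel of
$$
K_t+CS_t^3(\partial_\theta^2+m^2).
$$
This operator is elliptic for large $C$, so $e$ is analytic by Lemma 4.1(b).

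Hence no limit has a zero of infinite order on the great circle $\sin\theta=0$. By Rolle's theorem, the eigenfunctions have a bounded number of zeros on that circle. Their nodal sets thus consist of $2m$ meridians and a bounded number of parallels.

*Step 2: let $n_m(t)$ be the positive index of $Q_t$ on $H_m$. If $t_1<t_2$, then $n_m(t_1)>n_m(t_2)$ for some $m$.*

Choose an invertible self-adjoint operator $B_t$ with principal symbol $c_t^{-1/2}$ that commutes with the symmetries. This is possible by averaging and adding a constant. Then $A_t=B_tQ_tB_t$ has order zero, principal symbol $-b_t$, and the same index as $Q_t$ on $H_m$. By (4.4) with $s=-1$, the essential spectrum of $A_t|_{H_m}$ is strictly negative. In particular $n_m(t)$ is finite.

On the whole space, the essential spectrum of $A_{t_2}$ is the range of $-b_{t_2}$, which has $0$ in its interior. Put $\delta=(t_2-t_1)/2$. It follows that $A_{t_2}|_{H_m}$ has spectrum in $(-\delta,0)$ for infinitely many $m$.

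The operator $A_{t_1}-A_{t_2}-2\delta$ is compact, so $A_{t_1}\ge A_{t_2}+\delta$ on $H_m$ for all large $m$. For $m$ with both properties, $A_{t_1}$ is positive on the spectral subspace of $A_{t_2}|_{H_m}$ for $(-\delta,\infty)$. That subspace has dimension greater than $n_m(t_2)$.

*Step 3: conclusion.* Let $\mu_{m,j}(t)\ge0$ be the $j$-th max–min value of $\langle Q_t\psi,\psi\rangle/\langle R_t\psi,\psi\rangle$ on $H_m$. It is continuous in $t$. It is positive exactly when $j\le n_m(t)$, and it is then an eigenvalue of $K_t$.

By Step 2, on every subinterval of $I$ some $\mu_{m,j}$ takes arbitrarily small positive values. Hence the open sets
$$
\big\{t\in I:\ 0<\mu_{m,j}(t)<1/k\ \text{ and }\ L_m<\gamma(1/\mu_{m,j}(t))\ \text{ for some }m,j\big\}
$$
are dense. By Step 1, each $t$ in their intersection gives a surface with small nodal sets. $\square$

## 5 Conclusion

The bound $\mathcal H^{n-2}(N(e_j))\le Cj^{1/(n-1)}$ holds on every connected analytic boundary. For $n\ge3$ it gives the exact order for all eigenfunctions when $K$ is elliptic. For general analytic curves and surfaces there is no lower bound that tends to infinity.

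Two questions remain open here. We have not decided the lower bound for convex surfaces whose curvature vanishes somewhere. Nor do we know whether every non-circular analytic curve has infinitely many eigenfunctions with at least $cj$ zeros.
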